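\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-2}

\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\eopt}{\epsilon_\mathrm{opt}}

\begin{document}

\title{Optimal architectures for conditional state preparation using noisy non-number-resolving detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Conditional preparation of non-classical light usually calls for photon counting, which is often approximated by a network of on/off detectors. Earlier studies have compared and optimized particular networks. We optimize over all of them, allowing any number of detectors, arbitrary Gaussian optics and feed-forward. For detectors of efficiency $\eta$ and dark-count probability $d$, we prove that the least infidelity with the Fock state $\ket{m}$ is $\sqrt{2m(m+1)d(2-\eta)/\eta}+O(d)$, with explicit bounds at finite $d$. One down-converter and a balanced $m$-port attain this value. We also solve the problem to leading order for a down-converter of fixed strength, and for every multimode target of finite stellar rank. In the last case the optimum depends on the target only through the symplectic eigenvalues of its covariance matrix.
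\end{abstract}

\maketitle

\section{Introduction}

Many sources of non-classical light count photons in some modes of a squeezed state and keep the remaining modes. The most common photo-detectors, however, only report the presence or absence of light. The usual remedy is to spread the field over several such detectors, in space \cite{Paul96,Kok01} or in time \cite{Banaszek03,Fitch03,Achilles03}. Finer spreading makes it less likely that two photons share a detector, but it gives dark counts more weight. Rohde, Webb, Huntington and Ralph \cite{Rohde07} studied this competition for Fock states heralded from a down-converter. They compared three passive architectures numerically, and found that the best of them, and the best number of bins, depend on the detector parameters.

Later work has provided closed forms for click statistics and heralded fidelities \cite{Sperling12,Helt17}, optimized and benchmarked detector arrays \cite{Helt17,Provaznik20,Randles26}, introduced adaptive loops \cite{Sullivan24}, and bounded the trade-off between rate and fidelity for a down-converter \cite{Christ12,Tiedau19}. These results concern prescribed layouts. For general Gaussian sources with ideal counters, the heralding probability can be maximized efficiently over the damping of the measured modes \cite{Kuchar26}. Some general obstructions are also known. Linear optics cannot increase the efficiency of single-photon sources \cite{Berry10}, and Gaussian operations cannot correct Gaussian noise on Gaussian states \cite{Niset09}. The closest work to our approach is that of Motamedi \emph{et al.} \cite{Motamedi25}. They factor a Gaussian channel out of a given noisy Gaussian state, and thereby bound the quality of anything heralded from that state. To our knowledge, the best fidelity that a given type of on/off detector permits, over all circuits, has not been determined.

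In this paper we determine it to leading order in the dark-count probability. The detectors have efficiency $\eta$ and dark-count probability $d$, with $0<d<\eta\le1$. We write
\begin{equation}
\beta=\frac{d}{\eta},\qquad \theta=\beta\Big(1-\frac{\eta}{2}\Big).
\end{equation}
Let $\eopt$ be the infimum of the infidelity $1-F$ over all architectures built from these detectors, Gaussian optics and feed-forward. No limit is placed on the number of components or on how small the heralding probability may be.

For the target $\ket{m}$, $m\ge1$, heralded from a down-converter of strength $\chi$ as in Ref.~\cite{Rohde07}, we prove
\begin{equation}\label{eq:fock}
\frac{E}{1+4E}\le\eopt\le E,
\end{equation}
where
\begin{equation}\label{eq:E}
E=\min_{0<\lambda\le\chi^2}\Big[\frac{m\beta}{\lambda}+(m+1)\Big(1-\frac{\eta}{2}\Big)\lambda\Big].
\end{equation}
If the Gaussian sources may also be chosen freely, Eq.~(\ref{eq:fock}) holds with the minimum taken over all $\lambda>0$, that is, with
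\begin{equation}\label{eq:E0}
E=2\sqrt{m(m+1)\theta}.
\end{equation}

We then allow the target to be any $M$-mode pure state of finite stellar rank, meaning a Gaussian unitary applied to a finite superposition of Fock states \cite{Chabaud20}. Let its covariance matrix have symplectic eigenvalues $\bar n_i+\frac12$, where the vacuum value is $\frac12$. For freely chosen sources and fixed $\eta$ we prove
\begin{equation}\label{eq:general}
\lim_{d\to0}\frac{\eopt}{2\sqrt\theta}=\mathcal C,\qquad
\mathcal C=\sum_{i=1}^M\sqrt{\bar n_i(\bar n_i+1)}.
\end{equation}

Section~\ref{sec:general} derives two inequalities obeyed by every architecture. Section~\ref{sec:examples} constructs architectures that give the upper bounds on $\eopt$, and Sec.~\ref{sec:analysis} obtains the matching lower bounds. Section~\ref{sec:design} applies the results to realistic detector parameters.

\section{General analysis}\label{sec:general}

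An architecture is a sequence of steps of the following kinds: adding modes in a Gaussian state, applying a Gaussian unitary, discarding a mode, making a Gaussian measurement such as ideal homodyne detection, and sending a mode to an on/off detector. The detector absorbs its mode $\hat c$, and the POVM element for a click is
\begin{equation}\label{eq:click}
\hat\Pi=1-(1-d)(1-\eta)^{\hat c^\dagger\hat c}.
\end{equation}
This is the detector model of Ref.~\cite{Rohde07}. Each step may depend on all earlier outcomes. After finitely many steps the architecture either rejects the run or delivers $M$ output modes $\hat a_i$. The fidelity $F=\bra\psi\hat\rho\ket\psi$ compares the accepted output $\hat\rho$ with the target $\ket\psi$.

This class contains multi-ports, time-multiplexed and adaptive detectors, and multiplexed sources. It also contains circuits that herald photons first and then process them with linear-optical gates. Component loss is a Gaussian operation and is included. We use standard facts about Gaussian states \cite{Weedbrook12}.

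\subsection{Measurement records}

Fix the record of all outcomes. The circuit is then fixed, and since measured modes are not used again, all measurements can be moved to the end. A Gaussian measurement on part of a Gaussian state leaves a Gaussian state. The same holds for a no-click outcome, because $1-\hat\Pi$ is proportional to a thermal or vacuum state. If $k$ detectors clicked, the output is therefore
\begin{equation}\label{eq:rho}
\hat\rho\propto\mathrm{tr}_{\,\mathrm{rest}}\big[\hat\Pi^{\otimes k}\ket\Psi\bra\Psi\big].
\end{equation}
Here $\ket\Psi$ is a pure Gaussian state of the outputs, the clicked modes $\hat c_1,\dots,\hat c_k$, and some purifying modes. The trace is over everything except the outputs. The fidelity of an architecture is an average over accepted records, so it suffices to bound $F$ for Eq.~(\ref{eq:rho}), uniformly in $\Psi$ and $k$.

\subsection{POVM description of a click}

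A click can be represented as an odd-parity outcome on a noisy version of the mode. This is a variant of the known relation between photo-detection and smoothed parity \cite{Wallentowitz96,Banaszek96}. Introduce two vacuum modes $\hat v,\hat w$ and define
\begin{equation}
\hat b=\frac{\hat c+\sqrt\alpha\,\hat v+\sqrt\beta\,\hat w^\dagger}{\sqrt D},\qquad
\alpha=\frac{2-\eta-d}{\eta}>0,
\end{equation}
where $D=1+\alpha-\beta=2(1-d)/\eta$. Then $[\hat b,\hat b^\dagger]=1$.

If $\hat c$ is in a coherent state of amplitude $\gamma$, then $\hat b$ is in a thermal state of mean photon number $\beta/D$, displaced by $\gamma/\sqrt D$. Since $D+2\beta=2/\eta$, its mean parity is
\begin{equation}
\frac{D}{D+2\beta}\,e^{-2|\gamma|^2/(D+2\beta)}=(1-d)e^{-\eta|\gamma|^2}.
\end{equation}
This equals $\bra\gamma(1-\hat\Pi)\ket\gamma$. Coherent-state expectation values determine a bounded operator, so
\begin{equation}\label{eq:parity}
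\hat\Pi=2\,\bra{0_v0_w}\hat\Pi_\mathrm{odd}\ket{0_v0_w},
\end{equation}
where $\hat\Pi_\mathrm{odd}$ projects onto odd $\hat b^\dagger\hat b$.

Apply this representation to every clicked detector. The state (\ref{eq:rho}) is then the reduced state of the unit vector
\begin{equation}
\ket\Phi\propto\hat\Pi_\mathrm{odd}^{\otimes k}\,\ket\Psi\ket{0_v0_w}^{\otimes k}.
\end{equation}
This vector is a finite superposition of Gaussian states, so any polynomial in the ladder operators may be applied to it.

\subsection{Loss and gain parameters}\label{sec:lossgain}

A \emph{nullifier} is a linear combination $\hat N$ of the identity and the ladder operators of the modes of $\Psi$, such that $\hat N\ket\Psi=0$. Since $\Psi$ is Gaussian and pure, it is the vacuum of some complete set of modes, and the nullifiers are the span of their annihilation operators. Nullifiers therefore commute with one another, and $\|\hat N\|^2=[\hat N,\hat N^\dagger]$ is positive definite. Moreover, a linear combination of ladder operators that commutes with all nullifiers is a nullifier plus a constant.

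If the part of $\hat N$ on the clicked modes is $p\cdot\hat c+q\cdot\hat c^\dagger$, with $p,q\in\mathbb C^k$, set
\begin{equation}
\tilde N=\hat N-\frac{p\cdot\hat v}{\sqrt\alpha}+\frac{q\cdot\hat w}{\sqrt\beta}.
\end{equation}
This operator annihilates $\ket\Psi\ket{0_v0_w}^{\otimes k}$ and commutes with every $\hat b_j$ and $\hat b_j^\dagger$. It therefore survives the clicks:
\begin{equation}\label{eq:tilde}
\tilde N\ket\Phi=0,\qquad
[\tilde N,\tilde N^\dagger]=\|\hat N\|^2+\frac{|p|^2}{\alpha}+\frac{|q|^2}{\beta}.
\end{equation}

Let $\hat o_1,\dots,\hat o_{2M}$ be the list $\hat a_1,\hat a_1^\dagger,\dots,\hat a_M,\hat a_M^\dagger$, and let $s_\mu=[\hat o_\mu,\hat o_\mu^\dagger]=\pm1$. The commutator in Eq.~(\ref{eq:tilde}) defines an inner product on the nullifiers, and $\hat N\mapsto[\hat N,\hat o_\mu^\dagger]$ is a linear functional. Hence there is a unique nullifier $\hat N_\mu$ with
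\begin{equation}\label{eq:riesz}
[\hat N,\hat o_\mu^\dagger]=[\tilde N,\tilde N_\mu^\dagger]\quad\text{for every nullifier }\hat N.
\end{equation}
The Gram matrix $Y_{\mu\nu}=[\tilde N_\mu,\tilde N_\nu^\dagger]$ is positive semidefinite. By Eq.~(\ref{eq:riesz}), the part of $\tilde N_\mu$ that acts on the outputs is
\begin{equation}\label{eq:y}
\hat y_\mu=\sum_\nu Y_{\mu\nu}s_\nu\hat o_\nu.
\end{equation}
We write $Y_{\mu\mu}=\ell_i$ when $\hat o_\mu=\hat a_i$, and $Y_{\mu\mu}=g_i$ when $\hat o_\mu=\hat a_i^\dagger$. These numbers will act as strengths of photon loss and photon gain on output $i$. We now show that they cannot both be small.

Take $i=1$, so that $\mu=1,2$. Write the part of $\hat N_\mu$ on the clicked modes as $\alpha p_\mu\cdot\hat c+\beta q_\mu\cdot\hat c^\dagger$. Then
\begin{equation}\label{eq:Ydiag}
Y_{\mu\mu}=\|\hat N_\mu\|^2+\alpha|p_\mu|^2+\beta|q_\mu|^2.
\end{equation}
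Define
\begin{equation}\label{eq:delta1}
\hat\delta_\mu=\hat o_\mu^\dagger-p_\mu^*\cdot\hat c^\dagger+q_\mu^*\cdot\hat c.
\end{equation}
Equation~(\ref{eq:riesz}) says that $\hat\delta_\mu-\hat N_\mu^\dagger$ commutes with every nullifier. Thus, for some nullifier $\hat h_\mu$,
\begin{equation}\label{eq:delta2}
\hat\delta_\mu=\hat N_\mu^\dagger+\hat h_\mu+\text{constant}.
\end{equation}

Evaluating $[\hat\delta_\mu,\hat\delta_\mu^\dagger]$ from both expressions gives
\begin{equation}
-s_\mu=\|\hat h_\mu\|^2-\|\hat N_\mu\|^2+|p_\mu|^2-|q_\mu|^2.
\end{equation}
We add $\theta$ times this identity to Eq.~(\ref{eq:Ydiag}):
\begin{align}
Y_{\mu\mu}-\theta s_\mu={}&(1-\theta)\|\hat N_\mu\|^2+\theta\|\hat h_\mu\|^2\nonumber\\
&+(\alpha+\theta)|p_\mu|^2+(\beta-\theta)|q_\mu|^2.\label{eq:squares}
\end{align}
All four coefficients are positive, and
\begin{equation}\label{eq:coeff}
(\alpha+\theta)(\beta-\theta)-\theta(1-\theta)=\alpha\beta-\theta D\ge0,
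\end{equation}
because $\alpha\beta-\theta D=\beta^2(1-\eta)$.

Evaluating $[\hat\delta_2,\hat\delta_1]$ from both expressions gives
\begin{equation}
1+p_2^*\cdot q_1^*-q_2^*\cdot p_1^*=[\hat h_2,\hat N_1^\dagger]-[\hat h_1,\hat N_2^\dagger],
\end{equation}
and hence
\begin{equation}\label{eq:one}
\|\hat N_1\|\|\hat h_2\|+\|\hat h_1\|\|\hat N_2\|+|p_1||q_2|+|q_1||p_2|\ge1.
\end{equation}
Now apply the Cauchy--Schwarz inequality to the two sums (\ref{eq:squares}), pairing their terms as in Eq.~(\ref{eq:one}). By Eq.~(\ref{eq:coeff}), each pair carries a coefficient of at least $\sqrt{\theta(1-\theta)}$. The argument is the same for every output, so $\ell_i>\theta$ and
\begin{equation}\label{eq:tradeoff}
(\ell_i-\theta)(g_i+\theta)\ge\theta(1-\theta).
\end{equation}
Neither the Gaussian state nor the number of detectors appears in this inequality.

\subsection{Fidelity analysis}

Let the target have finite photon-number moments of all orders. A Gaussian unitary can be appended to any architecture, so by Williamson's theorem we may assume that, in the state $\psi$,
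\begin{equation}\label{eq:normal}
\langle\hat a_i\rangle=\langle\hat a_i\hat a_j\rangle=0,\qquad
\langle\hat a_i^\dagger\hat a_j\rangle=\bar n_i\delta_{ij}.
\end{equation}
The vectors $\hat o_\mu\ket\psi$ are then orthogonal to $\ket\psi$ and to one another. A mode with $\bar n_i=0$ is a vacuum factor of $\psi$, and discarding it cannot lower $F$. When bounding $F$ from above we may therefore take all $\bar n_i>0$. Define
\begin{equation}\label{eq:S}
S=\sum_{i=1}^M\big[\bar n_i\ell_i+(\bar n_i+1)g_i\big]>0.
\end{equation}

Let $\hat P=\ket\psi\bra\psi$ act on the outputs, so that $F=\bra\Phi\hat P\ket\Phi$. Consider the vector
\begin{equation}
\ket Z=\sum_\mu\tilde N_\mu^\dagger\hat O_\mu\ket\Phi,\qquad \hat O_\mu=s_\mu\hat o_\mu\hat P.
\end{equation}
Equation~(\ref{eq:tilde}) gives $\langle\Phi|Z\rangle=0$. It also gives $\tilde N_\mu\hat X\ket\Phi=[\hat y_\mu,\hat X]\ket\Phi$ for $\hat X=\hat P$ or $\hat O_\nu$. Using $\hat P\hat O_\mu=0$ with Eqs.~(\ref{eq:y}) and (\ref{eq:normal}), we find
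\begin{equation}
\bra\Phi\hat P\ket Z=F\sum_\mu s_\mu\bra\psi\hat y_\mu^\dagger\hat o_\mu\ket\psi=FS.
\end{equation}
Substituting $\tilde N_\mu\tilde N_\nu^\dagger=Y_{\mu\nu}+\tilde N_\nu^\dagger\tilde N_\mu$ gives $\langle Z|Z\rangle=FS+R$, where
\begin{equation}\label{eq:R}
R=\sum_{\mu\nu}\bra\Phi[\hat y_\nu,\hat O_\mu]^\dagger[\hat y_\mu,\hat O_\nu]\ket\Phi.
\end{equation}

Each $[\hat o_\nu,\hat O_\mu]$ is a bounded operator of rank at most two that depends only on $\psi$. Positivity of $Y$ gives $|Y_{\mu\nu}|\le S/\min_i\bar n_i$. Hence $R\le C_\psi S^2$, with $C_\psi$ depending only on the target. The Cauchy--Schwarz inequality for $(\hat P-F)\ket\Phi$ and $\ket Z$ now yields
\begin{equation}
F^2S^2\le F(1-F)(FS+C_\psi S^2).
\end{equation}
Thus $FS\le(1-F)(1+C_\psi S)$, which rearranges to
\begin{equation}\label{eq:fidelity}
1-F\ge\frac{S}{1+(C_\psi+1)S}.
\end{equation}

For $\ket\psi=\ket m$ we can take $C_\psi=2$. In this case $\hat y_1=\ell\hat a-Y_{12}\hat a^\dagger$ and $\hat y_2=Y_{12}^*\hat a-g\hat a^\dagger$, with $|Y_{12}|^2\le\ell g$. Each vector in Eq.~(\ref{eq:R}) has the form
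\begin{equation}
s_\mu\hat y_\nu\hat o_\mu\hat P\ket\Phi-s_\mu\hat o_\mu\hat P\hat y_\nu(1-\hat P)\ket\Phi.
\end{equation}
The first term has $m$ or $m\pm2$ output photons. The second has $m-s_\mu$, so it contributes to no cross terms. Also $\|\hat P\hat y_\nu(1-\hat P)\Phi\|^2\le(1-F)\|\hat y_\nu^\dagger\ket m\|^2$. Evaluating the matrix elements gives $R\le FR_1+(1-F)R_2$, with
\begin{align}
R_1={}&m(m-1)\ell^2+(m+1)(m+2)g^2\nonumber\\
&+2m(m+1)\ell g+\Delta,\nonumber\\
R_2={}&m(m+1)(\ell^2+g^2)+\Delta,
\end{align}
and $\Delta=[m^2+(m+1)^2]|Y_{12}|^2$. Put $S_1=m\ell$ and $S_2=(m+1)g$, so that $S=S_1+S_2$ and $\Delta\le\frac52S_1S_2$. Then
\begin{align}
R_1&\le S_1^2+\tfrac92S_1S_2+\tfrac32S_2^2\le2S^2,\nonumber\\
R_2&\le2S_1^2+\tfrac52S_1S_2+S_2^2\le2S^2.
\end{align}
For every Fock target $\ket m$ with $m\ge1$, therefore,
\begin{equation}\label{eq:fidelityfock}
1-F\ge\frac{S}{1+3S}.
\end{equation}

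\section{Example detection architectures}\label{sec:examples}

We next describe three architectures, taking the optics in front of the detectors to be lossless. The first two act on the idler of a down-converter, whose state is $\sqrt{1-\chi^2}\sum_n\chi^n\ket n\ket n$. The third prepares general targets.

\subsection{Balanced $N$-port detection}

Suppose that each idler photon is registered by each of $m$ chosen detectors with probability $t$, vetoes the run with probability $v$, and is otherwise lost. We accept if all $m$ detectors click and there is no veto. By inclusion--exclusion, the acceptance probability for $n$ photons is, up to a factor independent of $n$,
\begin{equation}
P_n=\sum_{j=0}^m\binom mj(d-1)^j(1-v-jt)^n.
\end{equation}
This is standard click statistics \cite{Rohde07,Sperling12}. Put $\lambda=\chi^2$, so that $F=\lambda^mP_m/\sum_n\lambda^nP_n$. The denominator is
\begin{align}
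&\int_0^\infty e^{-[1-\lambda(1-v)]I}\big[(1-e^{-\lambda tI})+d\,e^{-\lambda tI}\big]^m\,\mathrm dI\nonumber\\
&\quad=m!(\lambda t)^m\sum_{j=0}^m\frac{(d/\lambda t)^j}{j!}\prod_{i=j}^m\frac1{1-\lambda(1-v-it)},
\end{align}
where we expanded the bracket and used the beta integral. Every factor in the product is at least one, and $P_m\ge m!\,t^m$. Hence
\begin{equation}
F\ge e^{-d/\lambda t}\prod_{i=0}^m[1-\lambda(1-v-it)],
\end{equation}
and so
\begin{equation}\label{eq:port}
1-F\le\frac{d}{t\chi^2}+(m+1)\chi^2\Big(1-v-\frac{mt}2\Big).
\end{equation}
For $d\to0$ with $\chi^2$ of order $\sqrt d$, the two terms are the leading weights of $\ket{m-1}$ and $\ket{m+1}$ in the output.

A balanced $N$-port with $m$ clicks has $t=\eta/N$ and $v=\eta(1-m/N)$. For $N=m$, the right side of Eq.~(\ref{eq:port}) is the bracket of Eq.~(\ref{eq:E}) at $\lambda=\chi^2$. That bracket is smallest at
\begin{equation}\label{eq:lambda}
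\lambda_\mathrm{opt}=\sqrt{\frac{m\beta}{(m+1)(1-\eta/2)}},
\end{equation}
where it takes the value (\ref{eq:E0}). Choosing $\chi^2=\lambda_\mathrm{opt}$ proves the upper bound in Eq.~(\ref{eq:fock}) for a free source. If $\lambda_\mathrm{opt}\ge1$, then $E>1$ and the bound is trivial.

\subsection{Detection with an amplified veto}

If $\chi$ is fixed and $\chi^2>\lambda_\mathrm{opt}$, we weaken the source conditionally. To do so we combine two known ideas, noiseless attenuation \cite{Micuda12} and amplification ahead of an inefficient detector \cite{Leonhardt94}. A beamsplitter sends a fraction $T$ of the idler to a balanced $m$-port. The remainder passes through a phase-insensitive amplifier of gain $G$ to one further detector, which must not click.

The amplifier turns a coherent state $\ket\gamma$ into a thermal state of mean photon number $G-1$, displaced by $\sqrt G\gamma$. The probability of no click is then
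\begin{equation}\label{eq:veto}
\frac{(1-d)\,e^{-\eta_G|\gamma|^2}}{1+\eta(G-1)},\qquad \eta_G=\frac{\eta G}{1+\eta(G-1)}.
\end{equation}
Apart from a constant factor, this is the no-click probability of a detector of efficiency $\eta_G$. We can therefore use Eq.~(\ref{eq:port}) with $t=\eta T/m$ and $v=(1-T)\eta_G$:
\begin{align}
1-F\le{}&\frac{m\beta}{T\chi^2}+(m+1)\Big(1-\frac\eta2\Big)T\chi^2\nonumber\\
&+(m+1)\chi^2(1-T)(1-\eta_G).\label{eq:vetobound}
\end{align}
The last term vanishes as $G\to\infty$, and $T\chi^2$ ranges over $(0,\chi^2]$. This proves the upper bound in Eq.~(\ref{eq:fock}) for a fixed source.

\subsection{Symmetrized multi-port detection}\label{sec:symmetrized}

For a general target, faults at different detectors can produce many different output states. We construct an architecture in which the only first-order errors that matter are $\hat a_i\ket\psi$ and $\hat a_i^\dagger\ket\psi$. We use Bargmann functions, so that $K(z,c)$ denotes the state $K(\hat a^\dagger,\hat c^\dagger)\ket0$, and $\hat a_i$ acts as $\partial/\partial z_i$. A normalized target of finite stellar rank, put in the form (\ref{eq:normal}), can be written as \cite{Chabaud20}
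\begin{equation}
\psi(z)=f(z)\psi_0(z),\qquad \psi_0(z)=e^{z\cdot Az/2+\sigma\cdot z}.
\end{equation}
Here $f$ is a polynomial and $A$ is symmetric, with operator norm less than one.

\subsubsection{Weak-coupling expansion}

Let $K(z,c)$ be the exponential of a quadratic polynomial, with $K(z,0)=\psi_0(z)$. For a photon pattern $\nu=(\nu_1,\dots,\nu_k)$ put $\psi_\nu=\partial_c^\nu K|_{c=0}$, and suppose that $\psi_{(1,\dots,1)}=\psi$. Let $\psi_j^-$ and $\psi_j^+$ be the vectors obtained by changing the $j$th entry of this pattern to 0 and to 2. They describe a dark count and an extra photon at detector $j$.

Damp the measured modes, as in Ref.~\cite{Kuchar26}, by preparing $K(z,\sqrt{\lambda_1}c_1,\dots,\sqrt{\lambda_k}c_k)$. We take $\lambda_j=\tau_j\sqrt\beta$ with fixed $\tau_j>0$. As $d\to0$ the matrix of the quadratic form tends to $A\oplus0$, so for small $d$ this is a normalizable Gaussian state. Accept when all detectors click. The output is proportional to
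\begin{equation}
\sum_\nu\prod_j\frac{[1-(1-d)(1-\eta)^{\nu_j}]\lambda_j^{\nu_j-1}}{\eta\,\nu_j!}\,\ket{\psi_\nu}\bra{\psi_\nu}.
\end{equation}
For $\nu_j=0,1,2$ the $j$th factor is $\beta/\lambda_j$, $1+O(d)$ and $(1-\eta/2)\lambda_j+O(d)$ respectively. For every $\nu_j\ge1$ it is at most $\lambda_j^{\nu_j-1}/(\eta\,\nu_j!)$.

The trace of term $\nu$ is thus at most $C_\nu\beta^{J/2}$, where $J=\sum_j|\nu_j-1|$ and $C_\nu$ is independent of $d$. This majorant is summable for small $\beta$ because the Gaussian state is normalizable. The terms with $J\ge2$ therefore total $O(d)$. With $\hat Q=1-\ket\psi\bra\psi$ we obtain
\begin{align}
1-F=\sum_j\Big[&\frac{\beta}{\lambda_j}\|\hat Q\psi_j^-\|^2\nonumber\\
&+\Big(1-\frac\eta2\Big)\lambda_j\|\hat Q\psi_j^+\|^2\Big]+O(d).
\end{align}
Divide by $2\sqrt\theta$, let $d\to0$, and then take the infimum over the $\tau_j$. This gives
\begin{equation}\label{eq:cost}
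\limsup_{d\to0}\frac{\eopt}{2\sqrt\theta}\le\sum_j\|\hat Q\psi_j^-\|\,\|\hat Q\psi_j^+\|.
\end{equation}
A detector contributes nothing to this sum if either of its two error vectors is a multiple of $\psi$. It remains to find a $K$ for which the sum equals $\mathcal C$.

\subsubsection{Coupling to the outputs}

Let $t=(t',t'')$ and $\zeta=(\zeta',\zeta'')$, where each half has $M$ components. Define
\begin{align}
K_0(z,t)&=\psi_0(z)\,e^{z\cdot t'-t''\cdot Az+t''\cdot At''/2},\nonumber\\
H(\zeta)&=f(\zeta')\big[1+\zeta'\cdot(\zeta''+A\zeta')\big].
\end{align}
For a polynomial $h(\zeta)$ write $\mathcal T[h]=h(\partial_t)K_0|_{t=0}$. To evaluate $\mathcal T[h]$, substitute $\zeta'=z$ and $\zeta''=-Az+\xi$, average over formal Gaussian variables $\xi$ with $\langle\xi_i\rangle=0$ and $\langle\xi_i\xi_j\rangle=A_{ij}$, and multiply by $\psi_0$. Under this substitution $H$ becomes $f(z)(1+z\cdot\xi)$. For $1\le i\le M$ we find
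\begin{align}
\mathcal T[H]&=\psi,\nonumber\\
\mathcal T[\partial H/\partial\zeta_i]&=[\partial_if+(Az)_if]\psi_0=(\hat a_i-\sigma_i)\psi,\nonumber\\
\mathcal T[\zeta_iH]&=\hat a_i^\dagger\psi,\nonumber\\
\mathcal T[\zeta_{M+i}H]&=[-(Az)_i+(Az)_i]\psi=0.\label{eq:T}
\end{align}

\subsubsection{The detector network}

Choose an integer $L\ge\deg H+2$. Split each $t_\mu$ evenly over a block of $L$ detectors, and add two \emph{flag} detectors $c_{01},c_{02}$. We use the combinations
\begin{equation}
t_\mu=\sum_{j=1}^Lc_{\mu j},\quad x_{\mu j}=c_{\mu j}-\frac{t_\mu}L,\quad x_0=c_{01}+c_{02}.
\end{equation}
Let $\mathcal D$ differentiate once in each of these $k_0=2ML+2$ variables $c$ and then set them to zero.

Put $X_{\mu n}=\sum_jx_{\mu j}^n$ for $2\le n\le L$. Modulo $c_{\mu j}^2$ we have $x_{\mu j}^n=(-t_\mu/L)^n+nc_{\mu j}(-t_\mu/L)^{n-1}$. The coefficient of $c_{\mu1}\cdots c_{\mu L}$ in $t_\mu^{L-n}X_{\mu n}/(L-n)!$ is therefore
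\begin{equation}
\kappa_n=\frac{L\,L!\,(1-n)}{(-L)^n(L-n)!}\ne0.
\end{equation}
Form a polynomial $V(x)$ from $H$ by replacing each monomial $\prod_{\mu=1}^{2M}\zeta_\mu^{n_\mu}$ with $\prod_{\mu=1}^{2M}X_{\mu,L-n_\mu}/\kappa_{L-n_\mu}$. Let
\begin{equation}
W_*(x)=1+\tfrac12x_0^2V(x).
\end{equation}
The flag derivatives in $\mathcal D$ remove the constant term. Counting degrees in each block then shows that, for every analytic $\varphi(t)$,
\begin{equation}\label{eq:D}
\mathcal D[\varphi W_*]=H(\partial_t)\varphi|_{t=0}.
\end{equation}

There is a finite product $W(x)=\prod_l[1+u_l(x)]$, with linear forms $u_l$, that agrees with $W_*$ through degree $k_0+1$. To see this, start from the empty product and suppose that agreement holds below degree $n$. Every homogeneous complex polynomial of degree $n$ is a sum of $n$th powers of linear forms, a fact also used for state preparation in Ref.~\cite{Aralov25}. The missing terms of degree $n$ can thus be written as $-\sum u^n$. They are supplied, with no change at lower degrees, by the factors $1-u^n=\prod_{\omega^n=1}(1-\omega u)$.

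Add one \emph{control} detector, with variable $e_l$, for each factor of $W$, and take
\begin{equation}
K=K_0(z,t)\exp\Big(\sum_le_l[1+u_l(x)]\Big).
\end{equation}
The exponent is quadratic, as required. Differentiating once in each $e_l$ at $e=0$ leaves $K_0W$. Each amplitude below involves $W$ only through degree $k_0+1$, so we may replace it by $W_*$. In particular $\psi_{(1,\dots,1)}=\mathcal D[K_0W_*]=\psi$.

\subsubsection{First-order errors}

For a block detector, the error vectors are $\mathcal D[c_{\mu j}K_0W_*]$ and $\mathcal D[\partial(K_0W_*)/\partial c_{\mu j}]$. Since $K_0W_*$ is symmetric within each block, neither depends on $j$, and we may average over $j$. The average of $c_{\mu j}$ is $t_\mu/L$. The average of $\partial/\partial c_{\mu j}$ annihilates every $x$ and acts on $K_0$ as $\partial/\partial t_\mu$. Equation~(\ref{eq:D}) then gives
\begin{equation}\label{eq:block}
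\psi_{\mu j}^-=\frac1L\mathcal T[\partial H/\partial\zeta_\mu],\qquad
\psi_{\mu j}^+=\mathcal T[\zeta_\mu H].
\end{equation}

For a flag, $\psi_{0j}^-=\mathcal D[c_{0j}K_0W_*]=0$. Indeed, $c_{0j}W_*$ contains only terms of degree one and three in the flag variables, whereas $\mathcal D$ selects degree two.

For a control, $\psi_l^+=\psi+\mathcal D[u_lK_0W_*]$. We have just shown that $\mathcal D[x_0K_0W_*]=0$. Also $\mathcal D[x_{\mu j}K_0W_*]=0$, since it is the difference between $\psi_{\mu j}^-$ and its block average. Hence $\psi_l^+=\psi$.

\begin{table}[!htb]
\begin{tabular}{|l|c|c|}
\hline
Detector & $\hat Q\psi^-$ & $\hat Q\psi^+$\\
\hline
Block $i\le M$ & $\hat a_i\psi/L$ & $\hat a_i^\dagger\psi$\\
Block $M+i$ & (not needed) & $0$\\
Flag & $0$ & (not needed)\\
Control & (not needed) & $0$\\
\hline
\end{tabular}
\caption{Error vectors of the symmetrized multi-port. The block entries follow from Eqs.~(\ref{eq:normal}), (\ref{eq:T}) and (\ref{eq:block}).}
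\label{tab:errors}
\end{table}

Table~\ref{tab:errors} collects these results. Only the first $M$ blocks contribute to Eq.~(\ref{eq:cost}), and each of the $L$ detectors in block $i$ contributes $\sqrt{\bar n_i(\bar n_i+1)}/L$. Thus
\begin{equation}\label{eq:upper}
\limsup_{d\to0}\frac{\eopt}{2\sqrt\theta}\le\mathcal C.
\end{equation}

\section{Analysis of optimal architectures for conditional state preparation}\label{sec:analysis}

We now use Sec.~\ref{sec:general} to show that these constructions cannot be improved at leading order.

\subsection{Fock states from arbitrary sources}

For the target $\ket m$ we have $S=m\ell+(m+1)g$. We claim that $S\ge E/(1+E)$. This is immediate if $\ell\ge1$. Otherwise define $\lambda>0$ by
\begin{equation}\label{eq:ell}
\ell=\frac{\beta}{\beta+\lambda}.
\end{equation}
Equation~(\ref{eq:tradeoff}) is equivalent to $\ell g\ge\theta(1-\ell+g)$, so
\begin{equation}
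g\ge\theta\,\frac{1-\ell}{\ell}=\Big(1-\frac\eta2\Big)\lambda.
\end{equation}
Let $E_1=m\beta/\lambda$ and $E_2=(m+1)(1-\eta/2)\lambda$. Then $E_1+E_2\ge E$, and
\begin{equation}\label{eq:SE}
S\ge\frac{E_1}{1+E_1/m}+E_2\ge\frac{E_1+E_2}{1+E_1+E_2}\ge\frac E{1+E}.
\end{equation}
Substituting into Eq.~(\ref{eq:fidelityfock}) gives $1-F\ge E/(1+4E)$. This completes the proof of Eq.~(\ref{eq:fock}) with the value (\ref{eq:E0}).

\subsection{Fock states from a fixed down-converter}

Now let the output be the signal of a down-converter of strength $\chi$. The architecture acts only on the idler and on any ancillas, so it is simply a detector for the idler. We need to restrict the range of $\lambda$ in Eq.~(\ref{eq:ell}).

Choose $r$ with $\chi<r<1$. Up to normalization, the source is $r^{\hat a^\dagger\hat a}$ applied to a source of strength $\chi/r$, and this factor commutes with the whole architecture. In Eq.~(\ref{eq:rho}) we may therefore take $\ket\Psi\propto r^{\hat a^\dagger\hat a}\ket{\Psi'}$, where $\Psi'$ is the pure Gaussian state for the same record and the stronger source.

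Let $B$ and $B'$ be the matrices of the quadratic forms in the Bargmann functions of $\Psi$ and $\Psi'$. Normalizability gives $\|B'\|<1$. The entries coupling the signal to the clicked modes obey $B_{ac_j}=rB'_{ac_j}$. Differentiating the Bargmann function of $\Psi$ in the signal variable gives a nullifier
\begin{equation}
\hat N=\hat a-\sum_uB_{au}\hat u^\dagger-\text{constant},
\end{equation}
where $u$ runs over all modes. It has $\|\hat N\|\le1$, $p=0$, $|q|\le r$ and $[\hat N,\hat a^\dagger]=1$. By Eqs.~(\ref{eq:tilde}) and (\ref{eq:riesz}) and the Cauchy--Schwarz inequality,
\begin{equation}
1\le\ell\,[\tilde N,\tilde N^\dagger]\le\ell\,(1+r^2/\beta).
\end{equation}
Hence $\lambda\le r^2$, and Eq.~(\ref{eq:SE}) holds with the minimum defining $E$ restricted to that range. This minimum is continuous in $r$. Letting $r$ decrease to $\chi$ completes the proof of Eqs.~(\ref{eq:fock}) and (\ref{eq:E}).

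\subsection{General multimode states}

Write the $i$th term of Eq.~(\ref{eq:S}) as $\bar n_i(\ell_i-\theta)+(\bar n_i+1)(g_i+\theta)-\theta$. The inequality of arithmetic and geometric means and Eq.~(\ref{eq:tradeoff}) give
\begin{equation}
S\ge2\sqrt{\theta(1-\theta)}\;\mathcal C-M\theta.
\end{equation}
The right side of Eq.~(\ref{eq:fidelity}) increases with $S$, so every architecture obeys
\begin{equation}\label{eq:lower}
1-F\ge2\sqrt\theta\,\mathcal C-O(\theta).
\end{equation}
The implied constant depends only on the target. In particular, the bound covers networks whose size grows as $d\to0$. Equations~(\ref{eq:upper}) and (\ref{eq:lower}) prove Eq.~(\ref{eq:general}).

For example, $M$ single photons have $\mathcal C=\sqrt2M$, so joint preparation brings no leading-order advantage over $M$ independent sources. A NOON state of $n\ge2$ photons has $\mathcal C=\sqrt{n(n+2)}$. A state of $n$ dual-rail qubits with maximally mixed one-qubit marginals has $2n$ modes with $\bar n_i=\frac12$, and hence $\mathcal C=\sqrt3\,n$. Bell, GHZ and connected cluster states therefore all have the same optimal infidelity per qubit, $2\sqrt{3\theta}$ at leading order.

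The lower bound (\ref{eq:lower}) also applies to cat states and other targets of infinite stellar rank whose photon-number moments are finite. We have not shown that it is attained for those targets.

\section{Example design procedure}\label{sec:design}

Table~\ref{tab:numbers} evaluates Eqs.~(\ref{eq:fock}) and (\ref{eq:E0}) for the silicon and InGaAs detectors of Ref.~\cite{Rohde07}, and for an illustrative low-noise detector. In every case shown $\lambda_\mathrm{opt}<0.09$, so the same intervals hold for the fixed strength $\chi=0.3$ used in that reference. The intervals are narrow when $E\ll1$. They are wide for the InGaAs detector, but still show that no network of such detectors can herald a single photon with fidelity above $87.1\%$.

\begin{table}[!htb]
\begin{tabular}{|c|c|c|c|}
\hline
 & Silicon & InGaAs & Low-noise\\
\hline
$\eta$ & $0.6$ & $0.1$ & $0.95$\\
$d$ & $5\times10^{-6}$ & $9.6\times10^{-4}$ & $10^{-8}$\\
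\hline
$m=1$ & 0.66--0.69 & 12.9--27.1 & 0.0210--0.0211\\
$m=2$ & 1.12--1.19 & 16.2--46.8 & 0.0363--0.0365\\
$m=3$ & 1.56--1.68 & 18.1--66.2 & 0.0513--0.0516\\
\hline
\end{tabular}
\caption{Intervals, in percent, that contain the least infidelity with $\ket m$ over all architectures.}
\label{tab:numbers}
\end{table}

\subsection{Choice of detector and network}

When the source can be tuned, detectors should be ranked by the single number $\theta$. Mixing several types gives no leading-order advantage. Indeed, Sec.~\ref{sec:lossgain} applies with separate $\alpha_j,\beta_j,D_j$ for each detector, with the terms paired detector by detector. It requires only $\theta\le\beta_j$ and $\alpha_j\beta_j\ge\theta D_j$, and both hold when $\theta$ is the smallest of the $\theta_j$.

For a Fock target one should then use $N=m$ ports and $\chi^2=\lambda_\mathrm{opt}$. With $N\ge m$ ports and the best pump strength, Eq.~(\ref{eq:port}) gives the leading infidelity
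\begin{equation}
2\sqrt{(m+1)\beta\,[N(1-\eta)+m\eta/2]},
\end{equation}
which increases with $N$ whenever $\eta<1$. Ref.~\cite{Rohde07} observed, at fixed pump strength, that the minimal number of bins was often the best. Once the pump is tuned, that choice is optimal at leading order among all the architectures of Sec.~\ref{sec:general}.

If $\chi^2$ is fixed well above $\lambda_\mathrm{opt}$, the amplified veto should be used. In a passive network with vacuum ancillas, the detector loss can be moved to the input. Given that $j$ idler photons survive this loss, the signal contains $m$ photons with probability $\binom mjx^{m-j}(1-x)^{j+1}$, where $x=\chi^2(1-\eta)$. For $x\le1/(m+1)$ this is largest at $j=m$. Passive networks therefore obey the familiar ceiling $F\le(1-x)^{m+1}$ of an inefficient counter.

For the silicon detector with $\chi=0.3$ and $m=1$, this ceiling forces an infidelity above $7\%$ on all the layouts of Ref.~\cite{Rohde07}. By Eq.~(\ref{eq:vetobound}), two such detectors with $T=0.027$ and $G=100$ give less than $0.81\%$. No architecture can give less than $0.66\%$.

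\subsection{Design considerations}

Our bounds separate on/off networks from intrinsic number resolution. Consider a true counter of efficiency $\eta<1$, with Poissonian dark counts of mean $d'=-\ln(1-d)$. On the outcome $m$, the denominator $\sum_n\chi^{2n}P_n$ of its fidelity is
\begin{equation}
e^{-d'}\sum_{j=0}^m\frac{d'^j}{j!}\frac{(\eta\chi^2)^{m-j}}{(1-x)^{m-j+1}},
\end{equation}
and the numerator is at least $e^{-d'}(\eta\chi^2)^m$. As in Eq.~(\ref{eq:port}), it follows that $1-F\le d'/(\eta\chi^2)+(m+1)x$. For small $d$ the best pump strength gives $1-F\le2\sqrt{(m+1)d'(1-\eta)/\eta}$. As $d\to0$, every network of on/off detectors with the same $\eta$ and $d$ thus has an infidelity larger than that of this one counter by a factor of at least $\sqrt{m(2-\eta)/(2-2\eta)}$.

We have optimized fidelity alone. The amplified veto lowers the heralding probability through both $T$ and the prefactor in Eq.~(\ref{eq:veto}). The network of Sec.~\ref{sec:symmetrized} needs many coincident clicks and is not proposed as a practical device. Finally, the bounds concern the physical output state, with no later post-selection. They do not limit the fidelity of logical information stored in an error-correcting code.

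\section{Conclusion}

We have found the best fidelity with which noisy on/off detectors and Gaussian optics can herald a state of finite stellar rank, to leading order in the dark-count probability. The lower bound on the infidelity rests on a trade-off between photon loss and photon gain that does not depend on the size of the network. For Fock states, $m$ detectors suffice to reach the optimum when the source is tunable, and $m+1$ detectors with an amplifier suffice when it is fixed. For general targets, a symmetrized multi-port suppresses every first-order error apart from that loss and gain.

It remains open how few detectors are needed to reach the optimum for a general target, and how the optimum changes when a minimum heralding probability per trial is required.

\end{document}
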